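\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\re}{{\rm e}}
\newcommand{\tp}{\mathsf{p}_1}
\newcommand{\PV}{\mathrm{P}_V}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Painlev\'e V and a rank one identity for time dependent Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor, Chen and Ehrhardt proved that a recurrence coefficient of the polynomials
orthogonal with respect to $(1-x)^\al(1+x)^\bt\re^{-tx}$ gives a solution of
Painlev\'e V, and that their subleading coefficient satisfies the Jimbo--Miwa
$\sigma$-form. We give a short proof of both statements, with their initial
conditions, for all $\al,\bt>-1$.

One integration by parts shows that a certain $2\times2$ matrix is a column times
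a row. Together with the Toda equations, this yields each of the two differential
equations in a few lines. No ladder operators, compatibility conditions or coupled
Riccati equations are needed, and no result from the theory of the Painlev\'e
equations is used. The discrete $\sigma$-form follows as well.
\end{abstract}

\section{Introduction}

The Laplace transform of the trace in the Jacobi unitary ensemble is, up to a
constant, the Hankel determinant
$$
D_n(t)=\det\left(\int_{-1}^1x^{j+k}(1-x)^\al(1+x)^\bt\re^{-tx}\,dx\right)_{j,k=0}^{n-1}.
$$
Throughout, $\al,\bt>-1$ and $t\in\mathbb R$. Write
$P_n(x;t)=x^n+\tp(n,t)x^{n-1}+\cdots$ for the monic orthogonal polynomials of this
weight, and $\al_n(t)=\tp(n,t)-\tp(n+1,t)$ for the diagonal coefficient of their
recurrence relation. With $\kappa_n=2n+1+\al+\bt$, put
\begin{align}
Y(t)&=1+\frac{2t}{2\kappa_n-t-t\,\al_n(t/2)},\label{Ydef}\\
\sigma(t)&=\frac t2\,\tp(n,t/2)-\frac{nt}{2}+n(n+\bt).\label{sdef}
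\end{align}
The main result of Basor, Chen and Ehrhardt \cite{BCE} is that $Y$ solves
$\PV(\al^2/2,-\bt^2/2,\kappa_n,-1/2)$ and that $\sigma$ solves the corresponding
$\sigma$-form. As $\tp(n,t)=(\log D_n(t))'$, the second statement is a differential
equation for the determinant. Our aim is a simpler proof of this result.

The proof in \cite{BCE}, which is also followed in \cite{ZBCZ}, starts from a pair
of ladder operators and three compatibility conditions. It extracts five equations
from their residues, evaluates a sum over the degree, and derives two coupled
Riccati equations. Then $\PV$ comes from an elimination whose details are omitted.
For $\sigma$ there are two earlier approaches. Adler and van Moerbeke \cite{AvM}
combine the KP equation with Virasoro constraints to get a third order equation,
which can be reduced to second order by results of Cosgrove. Forrester and Witte
\cite{FW} obtain the $\sigma$-form from Okamoto's theory of $\tau$-function
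sequences \cite{O}.

The proof below assumes only the basic properties of orthogonal polynomials.
Section 2 sets the notation and computes the derivatives in $t$. In section 3 a
rank one matrix takes the place of the ladder operators and their compatibility
conditions. In section 4 we write $Y$ as a ratio of two functions, one for each
endpoint of the interval. They satisfy equations of the same shape, and $\PV$ is
the difference of these equations; this takes the place of the elimination. In
section 5 the $\sigma$-form appears as the identity $(A-B)^2=(A+B)^2-4AB$. The
result of \cite{BCE} is stated in full in Theorems \ref{thY} and \ref{thS}. The
applications to Toeplitz plus Hankel determinants in \cite{BCE} are a separate
matter and are not revisited.

\section{Preliminaries: the unit interval and the Toda flow}

The time evolution recalled in this section is classical; see \cite{Moser}, or the
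survey \cite{VA}. The formulas are shortest on $[0,1]$, so let
$$
w(x)=(1-x)^\al x^\bt\re^{-tx},\qquad \av f=\int_0^1f(x)w(x)\,dx .
$$
Let $\pi_n(x)=x^n+p_nx^{n-1}+\cdots$ be the monic orthogonal polynomials of $w$,
and let $h_n=\av{\pi_n^2}$. Then
\begin{equation}\label{rec}
x\pi_n=\pi_{n+1}+a_n\pi_n+b_n\pi_{n-1},\qquad
a_n=p_n-p_{n+1},\qquad b_n=\frac{h_n}{h_{n-1}}.
\end{equation}
Here $p_0=b_0=0$, and terms containing $b_0$ are always omitted. We have
$0<a_n<1$, since $a_n=\av{x\pi_n^2}/h_n$. All these quantities are real analytic
in $t$, because the moments are analytic and their Hankel determinants are positive.

Replacing $x$ by $2x-1$ turns the original weight at time $t/2$ into a multiple of
$w$. Hence $\pi_n(x)=2^{-n}P_n(2x-1;t/2)$, and
\begin{equation}\label{dict}
2p_n=\tp(n,t/2)-n,\qquad 2a_n=1+\al_n(t/2).
\end{equation}

A prime will always mean $d/dt$. The polynomial $\pi_n'=p_n'x^{n-1}+\cdots$ has
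degree less than $n$. So differentiating $\av{\pi_n^2}=h_n$ and
$\av{\pi_n\pi_{n-1}}=0$ gives $h_n'=-a_nh_n$ and $p_n'h_{n-1}=h_n$, whence
\begin{equation}\label{toda}
p_n'=b_n,\qquad b_n'=b_n(a_{n-1}-a_n).
\end{equation}
Since $D_n$ is the product of the squared norms of $P_0,\dots,P_{n-1}$, the same
calculation on $[-1,1]$ gives $(\log D_n)'=-\sum_{j<n}\al_j=\tp(n,t)$.

Now define
\begin{equation}\label{uv}
\begin{aligned}
U_n&=\kappa_n-ta_n, &\qquad u_n&=-p_n-tb_n,\\
V_n&=U_n+t, & v_n&=n-u_n .
\end{aligned}
\end{equation}
By \eqref{dict} and \eqref{toda}, the functions \eqref{Ydef} and \eqref{sdef} satisfy
\begin{equation}\label{Ys}
Y=\frac{V_n}{U_n},\qquad \sigma=tp_n+n(n+\bt),\qquad \sigma'=-u_n=v_n-n.
\end{equation}
We have $u_n=-(tp_n)'$ and $U_n=\kappa_n-tp_n+tp_{n+1}$, while
$u_n'=-2b_n-tb_n(a_{n-1}-a_n)$. The Toda equations therefore take the form
\begin{equation}\label{flow}
U_n'=u_n-u_{n+1},\qquad V_n'=v_{n+1}-v_n,\qquad u_n'=b_n(U_{n-1}-U_n).
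\end{equation}

\section{A rank one matrix and difference equations}

Integrating by parts to find relations among recurrence coefficients is an old
device, see \cite{Freud} and \cite{Magnus}. The relations we are about to prove are
those obtained in \cite[Section 3]{BCE} by the ladder operator method of \cite{CI}.
From the isomonodromic point of view \cite{Magnus}, the quadratic ones give the
determinant of the residue of a linear system at a regular singular point. At a
jump of a weight the analogous relation is immediate, because all its terms are
products of values of the polynomials at the jump; see for example \cite{BC}. We
shall see that an algebraic singularity is almost as easy.

For a polynomial $f$, set
$$
L(f)=\av{\,x\,\partial_xf+(1+\al+\bt-tx)f\,}.
$$
If $f=(1-x)g$ with $g$ a polynomial, then
$$
\partial_x(xfw)=\bigl[x\,\partial_xf+(1+\al+\bt-tx)f-\al g\bigr]w ,
$$
and $xfw$ vanishes at $0$ and $1$ because $\al,\bt>-1$. Thus
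\begin{equation}\label{ibp}
L\bigl((1-x)g\bigr)=\al\av g .
\end{equation}
(For $\al\ne0$ this says that $L/\al$ is a Geronimus transform of $w$.) Since
$$
x\,\partial_x\pi_n=n\pi_n-p_n\pi_{n-1}+(\text{terms of degree}\le n-2),
$$
the definition of $L$ and orthogonality give
\begin{equation}\label{Lval}
L(\pi_n^2)=U_nh_n,\qquad L(\pi_n\pi_{n-1})=u_nh_{n-1}.
\end{equation}

We apply \eqref{ibp} twice. First take $g=\pi_n^2$ and expand $x\pi_n$ by
\eqref{rec}. After division by $h_n$, \eqref{Lval} leaves
$$
(1-a_n)U_n-u_{n+1}-u_n=\al .
$$
Next write $\pi_k(1)=\pi_k(x)+(1-x)q_k(x)$, where $q_k$ is monic of degree $k-1$
and $q_0=0$. Multiplying by $\pi_m$ and applying $L$, we get
$$
\pi_k(1)L(\pi_m)=L(\pi_k\pi_m)+\al\av{q_k\pi_m}.
$$
Let $n\ge1$ and $k,m\in\{n,n-1\}$. Then $\av{q_k\pi_m}$ vanishes, except that
$\av{q_n\pi_{n-1}}=h_{n-1}$. Therefore
\begin{equation}\label{rank}
\begin{pmatrix}\pi_n(1)\\ \pi_{n-1}(1)\end{pmatrix}
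\begin{pmatrix}L(\pi_n)&L(\pi_{n-1})\end{pmatrix}
=\begin{pmatrix}U_nh_n&(u_n+\al)h_{n-1}\\ u_nh_{n-1}&U_{n-1}h_{n-1}\end{pmatrix}.
\end{equation}
The left side has determinant zero, so $u_n(u_n+\al)=b_nU_nU_{n-1}$. For $n=0$ this
relation holds because $u_0=b_0=0$.

The other endpoint needs no new calculation. Up to a factor independent of $x$,
$w(1-x)$ is our weight with $(\al,\bt,t)$ replaced by $(\bt,\al,-t)$. Its monic
polynomials are $(-1)^n\pi_n(1-x)$. So $(p_n,a_n,b_n)$ is replaced by
$(-n-p_n,\,1-a_n,\,b_n)$, and by \eqref{uv} the pair $(U_n,u_n)$ is replaced by
$(V_n,v_n)$. We have proved the following.

\begin{theorem}\label{thD}
For $\al,\bt>-1$, $t\in\mathbb R$ and $n\ge0$,
\begin{align}
u_n+u_{n+1}+\al&=(1-a_n)U_n, & v_n+v_{n+1}+\bt&=a_nV_n,\label{lin}\\
u_n(u_n+\al)&=b_nU_nU_{n-1}, & v_n(v_n+\bt)&=b_nV_nV_{n-1}.\label{quad}
\end{align}
\end{theorem}

When $\al>0$ the integration by parts is valid for every polynomial $f$, and gives
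$L(f)=\al\av{f/(1-x)}$. In that case $U_n>0$, and $U_n$, $u_n$ are the integrals
called $2R_n(t/2)$, $r_n(t/2)$ in \cite{BCE}. Likewise $V_n>0$ when $\bt>0$.

\section{$\boldsymbol{\PV}$ from the two endpoints}

Fix $n\ge0$ and write $U=U_n$, $V=V_n$. By \eqref{flow},
$$
U''+(b_n+b_{n+1})U=b_nU_{n-1}+b_{n+1}U_{n+1}.
$$
Multiply by $2U$, and use \eqref{quad} and then \eqref{flow} and \eqref{lin}:
\begin{align}
2UU''+2(b_n+b_{n+1})U^2&=2u_n(u_n+\al)+2u_{n+1}(u_{n+1}+\al)\notag\\
&=(u_n-u_{n+1})^2+(u_n+u_{n+1}+\al)^2-\al^2\notag\\
&=(U')^2+(1-a_n)^2U^2-\al^2.\label{EU}
\end{align}
The linear equation we started from is unchanged when $t$ is added to every $U_k$,
so it holds for the $V_k$ too. The same three lines give
\begin{equation}\label{EV}
2VV''+2(b_n+b_{n+1})V^2=(V')^2+a_n^2V^2-\bt^2 .
\end{equation}
(These are equations of Ermakov--Pinney type \cite{Pinney} for $\sqrt U$ and $\sqrt V$.)

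Suppose $tUV\neq0$. This excludes only a discrete set of $t$, since $U$ and $V$ are
analytic with $U'(0)=-a_n(0)\ne0$ and $V'(0)=1-a_n(0)\neq0$. Divide \eqref{EV} by
$V^2$ and \eqref{EU} by $U^2$, and subtract. The term $b_n+b_{n+1}$ cancels, and
because $Y'/Y=V'/V-U'/U$ we are left with
$$
2\left(\frac{Y'}{Y}\right)'+\frac{Y'}{Y}\left(\frac{U'}{U}+\frac{V'}{V}\right)
=\frac{\al^2}{U^2}-\frac{\bt^2}{V^2}+2a_n-1 .
$$
From $V=YU=U+t$ and $U+V=2\kappa_n-t(2a_n-1)$ we have
$$
U=\frac{t}{Y-1},\qquad V=\frac{tY}{Y-1},\qquad
2a_n-1=\frac{2\kappa_n}{t}-\frac{Y+1}{Y-1},
$$
and so
$$
\frac{2Y''}{Y}+\frac{Y'}{Y}\left(\frac2t-\frac{Y'}{Y}-\frac{2Y'}{Y-1}\right)
=\frac{(Y-1)^2}{t^2}\left(\al^2-\frac{\bt^2}{Y^2}\right)
+\frac{2\kappa_n}{t}-\frac{Y+1}{Y-1}.
$$
Multiplied by $Y/2$, this is $\PV$. The initial conditions can be read off from
$Y=1+t/U$ and $U(0)=\kappa_n$. This proves the first half of the result.

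\begin{theorem}\label{thY}
Let $\al,\bt>-1$ and $n\ge0$. The function $Y$ of \eqref{Ydef} satisfies
$\PV(\al^2/2,-\bt^2/2,2n+1+\al+\bt,-1/2)$, that is,
\begin{align}
Y''={}&\frac{3Y-1}{2Y(Y-1)}(Y')^2-\frac{Y'}{t}
+\frac{(Y-1)^2}{t^2}\left(\frac{\al^2}{2}Y-\frac{\bt^2}{2Y}\right)\notag\\
&+(2n+1+\al+\bt)\frac Yt-\frac{Y(Y+1)}{2(Y-1)},\label{PV}
\end{align}
as an identity of meromorphic functions of $t$. If $2n+1+\al+\bt\ne0$, as is always
the case for $n\ge1$, then
$$
Y(0)=1,\qquad Y'(0)=\frac1{2n+1+\al+\bt}.
$$
\end{theorem}

For $\al,\bt>0$ we saw that $U,V>0$, so then \eqref{PV} holds at every real $t\neq0$.

\section{The $\boldsymbol\sigma$-forms in $\boldsymbol t$ and in $\boldsymbol n$}

It is standard to reach a $\sigma$-form by finding two quantities whose sum,
difference and product are known in terms of $\sigma$; compare \cite{JM}, \cite{O}
and \cite[Section 5]{BCE}. Here they can be written down at once. For $n\ge1$ let
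$$
A=b_nU_nV_{n-1},\qquad B=b_nU_{n-1}V_n .
$$
Recall that $V_k-U_k=t$, $u_n=-\sigma'$ and $v_n=\sigma'+n$, and note that
$\sigma-t\sigma'=n(n+\bt)-t^2b_n$. Then \eqref{flow} and \eqref{quad} give
\begin{align*}
A-B&=tb_n(U_n-U_{n-1})=t\sigma'',\\
AB&=u_n(u_n+\al)\,v_n(v_n+\bt)=\sigma'(\sigma'-\al)(\sigma'+n)(\sigma'+n+\bt),\\
A+B&=b_nU_nU_{n-1}+b_nV_nV_{n-1}-t^2b_n\\
&=\sigma-t\sigma'+2(\sigma')^2+(2n+\bt-\al)\sigma' .
\end{align*}
The identity $(A-B)^2=(A+B)^2-4AB$ is now the $\sigma$-form. For the initial
conditions, subtract the two equations \eqref{quad}:
\begin{equation}\label{sub}
n(n+\bt)-(2n+\al+\bt)u_n=tb_n(U_n+U_{n-1}+t).
\end{equation}
At $t=0$ this determines $\sigma'(0)=-u_n(0)$, and $\sigma(0)$ is given by
\eqref{Ys}. We have obtained the second half of the result.

\begin{theorem}\label{thS}
Let $\al,\bt>-1$ and $n\ge1$. For all real $t$, the function $\sigma$ of
\eqref{sdef} satisfies the Jimbo--Miwa $\sigma$-form of $\PV$ with
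$(\nu_0,\nu_1,\nu_2,\nu_3)=(0,-\al,n,n+\bt)$, that is,
\begin{align}
(t\sigma'')^2={}&\bigl[\sigma-t\sigma'+2(\sigma')^2+(2n+\bt-\al)\sigma'\bigr]^2\notag\\
&-4\sigma'(\sigma'-\al)(\sigma'+n)(\sigma'+n+\bt).\label{JM}
\end{align}
Its initial conditions are
$$
\sigma(0)=n(n+\bt),\qquad \sigma'(0)=-\frac{n(n+\bt)}{2n+\al+\bt}.
$$
\end{theorem}

The square bracket in \eqref{JM} is the sum of
$\sigma-t\sigma'+(2n+\al+\bt)\sigma'$ and $2\sigma'(\sigma'-\al)$. Expanding the
square of this sum gives the equation as it is displayed in \cite{BCE}:
$$
(t\sigma'')^2=\bigl[\sigma-t\sigma'+(2n+\al+\bt)\sigma'\bigr]^2
+4\sigma'(\sigma'-\al)\bigl[\sigma-t\sigma'-n(n+\bt)\bigr].
$$

Finally, the discrete $\sigma$-form is obtained as in \cite{BCE}, by removing $u_n$
and $b_n$ from the first equation of \eqref{quad}. Put $N=2n+\al+\bt$ and
$$
F=n(n+\bt)+Np_n,\qquad G=N+t+t(p_{n+1}-p_{n-1}).
$$
Since $U_n+U_{n-1}+t=N+G$ and $u_n=-p_n-tb_n$, equation \eqref{sub} says that
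$tb_nG=F$. Hence $u_nG=-(F+p_nG)$. Multiplying the first equation of \eqref{quad}
by $tG^2$, we arrive at a second order difference equation in $n$.

\begin{theorem}
For $\al,\bt>-1$, $t\in\mathbb R$ and $n\ge1$, the quantities
$p_n=\frac12[\tp(n,t/2)-n]$ satisfy
\begin{multline}
t\,(F+p_nG)\bigl(F+(p_n-\al)G\bigr)\\
=FG\,\bigl[N+1+t(p_{n+1}-p_n)\bigr]\bigl[N-1+t(p_n-p_{n-1})\bigr].
\end{multline}
\end{theorem}

\end{document}
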